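\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Localizing signals at a data-driven resolution\\ with exact control of the false discovery rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group knockoffs control the false discovery rate for a partition of the variables that is fixed in advance, although the appropriate partition depends on the unknown signals. Existing ways around this restriction split the sample, divide the error budget among resolutions, or lose a factor of $1.93$. This paper constructs knockoffs for all resolutions at once, so that the signs of all null groups, nested or overlapping, are independent coin flips. The groups can then be chosen from the data, locus by locus, and tested on the same observations at the nominal level. The construction also gives nested discoveries at every resolution with no correction factor. It applies to any known covariate distribution, and for Markov chains and a class of Gaussian knockoffs it loses nothing relative to the corresponding single-resolution knockoffs. Finally, we prove that the correction factor of the multilayer knockoff filter is sharp when the knockoffs are generated separately.
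\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

When explanatory variables are strongly dependent, the data may show that a group of them matters without showing which member is responsible. Genetic fine-mapping is the standard example. A strong association can be traced to a single variant, whereas a weak one can only be assigned to a long segment of the genome. A useful report gives each signal the smallest region that the data support, and keeps the proportion of regions containing no signal under control.

The model-X knockoff filter \cite{BC15,CFJL} controls the false discovery rate (FDR) in finite samples with no assumptions on the response, and it extends to groups of variables \cite{DB,SKBCS}. However, the knockoffs depend on the partition into groups, so the partition must be chosen first. In applications the analysis is repeated at several resolutions \cite{SKBCS}. Each analysis is valid, but the list obtained by keeping the finest discovery at each locus has no guarantee. Even requiring the discoveries at different resolutions to be consistent raises the known FDR bound by a factor of $1.93$ \cite{KS}.

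The difficulty is that the test statistics have a known null behaviour within each resolution and an unknown dependence across resolutions. This leaves two questions. Can the resolution be chosen from the data without giving up observations or error budget? And is the factor of $1.93$ needed? This paper addresses both.

\subsection{Preview of our contribution}

We write the data matrix as a function of a \emph{mask} and of one independent random sign for each candidate group. The sign of a group affects only the variables in that group. Conditional on the mask and the response, the signs of all null groups remain independent and uniform. We call this representation a \emph{joint knockoff system}, and we prove the following.

\begin{enumerate}
\item Any algorithm may use the mask and the response to select disjoint groups. The ordinary knockoff filter then controls the FDR over these groups at the nominal level (Theorem~\ref{thm:select}).
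\item Nested discoveries can be reported at all resolutions, each at its nominal level (Theorem~\ref{thm:nested}). Discoveries can also be refined after their signs have been seen, with a guarantee for the finest findings that does not depend on the number of resolutions (Theorem~\ref{thm:refine}).
\item Joint systems exist for every covariate distribution. They reproduce any increasing sequence of Gaussian group knockoffs exactly. For Markov chains they match blocked group knockoffs at all resolutions simultaneously (Section~\ref{sec:construct}).
\item With separately generated knockoffs, the random-walk constant behind the factor $1.93$ cannot be lowered. In particular, the uncorrected multilayer knockoff filter does not control the FDR (Theorem~\ref{thm:sharp}).
\end{enumerate}

Table~\ref{tab:compare} compares the first result with the available alternatives.

\begin{table}[htb]
\centering
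\caption{Knockoff methods with FDR at most $q$, given $n$ observations and $M$ resolutions.}
\label{tab:compare}
\vspace{0.5em}
\begin{tabular}{lccc}
\toprule
Method & Resolution & Observations tested & Shortest nonempty list\\
\midrule
Group knockoffs \cite{SKBCS} & fixed & $n$ & $\lceil 1/q\rceil$\\
Splitting off a fraction $\gamma$ & adaptive & $(1-\gamma)n$ & $\lceil 1/q\rceil$\\
E-values, equal weights \cite{GS} & adaptive & $n$ & $\lceil M/q\rceil$\\
This paper & adaptive & $n$ & $\lceil 1/q\rceil$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

The closest works are those of Katsevich and Sabatti \cite{KS} and of Gablenz and Sabatti \cite{GS}, both reviewed in Section~\ref{sec:background}. They take separately generated knockoffs as given and protect against arbitrary dependence between resolutions, the latter by means of the knockoff e-values of Ren and Barber \cite{RB}. We instead change how the knockoffs are generated. FDR control for the finest, or ``outer,'' nodes of a tree was studied by Yekutieli \cite{Yek} for independent p-values. Spector and Janson \cite{SJ} localize signals with a Bayesian guarantee, which relies on a model for the response.

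Making decisions from masked data is an established device. It has been used to order fixed hypotheses \cite{LF,RC}, and Sesia and Sun \cite{SS} use it to select hypotheses about subgroups of individuals. The conditioning step in Theorem~\ref{thm:select} is of the same kind. Selecting groups of \emph{variables} requires something more, because the usual mask itself depends on the groups.

Our constructions also use familiar ingredients: the splitting of a Gaussian vector into independent parts \cite{LDWR}, blocking in graphical models \cite{HJ}, the Rosenblatt transform \cite{Ros}, and nested dissection \cite{Geo}. Stopping after a fixed number of negative signs, as in Theorem~\ref{thm:refine}, is due to Janson and Su \cite{JS}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the notation and reviews existing filters. Section~\ref{sec:method} presents the method and the main results. Section~\ref{sec:example} analyzes its power in an explicit model, and Section~\ref{sec:discussion} discusses its limits. All proofs are in the Appendices.

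\section{Technical preliminaries}\label{sec:prelim}

\subsection{Basic notation and setup}

We observe $n$ independent copies of $(X,Y)$, with $X\in\mathbb{R}^p$, and collect them in $\bX\in\mathbb{R}^{n\times p}$ and $\bY\in\mathbb{R}^n$. The law of $X$ is known and the law of $Y\mid X$ is arbitrary. A \emph{group} is a nonempty set $G\subseteq[p]$, and it is \emph{null} if
\[
Y\indep X_G\mid X_{-G}.
\]
The FDR of a random list of groups is the expected proportion of its members that are null, with $0/0=0$. A \emph{hierarchy} is a sequence of partitions $\cP_1,\ldots,\cP_M$ of $[p]$, called layers, each of which refines the next. To simplify the notation, we assume that no group belongs to two layers.

\subsection{Relevant background on group knockoffs}\label{sec:background}

Let $\cP$ be a family of disjoint groups. A matrix $\tilde\bX$ contains \emph{group knockoffs} for $\cP$ if $\tilde\bX\indep\bY\mid\bX$ and the law of $(\bX,\tilde\bX)$ is unchanged when $\bX_G$ and $\tilde\bX_G$ are exchanged, for any $G\in\cP$. One computes statistics $W_G$ such that this exchange negates $W_G$ and leaves the other statistics fixed. The \emph{knockoff filter at level $q$} reports the groups with $W_G\ge\tau$, where $\tau$ is the smallest nonzero magnitude $t$ among the statistics for which
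\begin{equation}\label{eq:filter}
1+\#\{G:W_G\le -t\}\le q\cdot\#\{G:W_G\ge t\}.
\end{equation}
It reports nothing if there is no such $t$. We use the following result.

\medskip\noindent\textbf{Knockoff theorem} \cite{BC15,CFJL}. \emph{If the law of $W$ is invariant under negating any one null coordinate, then the knockoff filter at level $q$ has FDR at most $q$.}
\medskip

Now suppose that statistics are available for each layer of a hierarchy whose first layer consists of singletons. Given positive thresholds $t_1,\ldots,t_M$, select a variable if, for every $m$, its group in layer $m$ has statistic at least $t_m$. Let $R_m$ count the groups of layer $m$ that contain a selected variable. The \emph{multilayer knockoff filter} \cite{KS}, without its correction, uses the coordinatewise smallest thresholds satisfying
\begin{equation}\label{eq:mkf}
1+\#\{G\in\cP_m:W_G\le -t_m\}\le q_mR_m\qquad\text{for all }m.
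\end{equation}
Let $V_k^+$ and $V_k^-$ count the heads and tails in the first $k$ tosses of a fair coin, and put
\begin{equation}\label{eq:rho}
\rho=\sup_{k\ge0}\frac{V_k^+}{1+V_k^-},\qquad c_*=\E[\rho].
\end{equation}
Katsevich and Sabatti bound the FDR at layer $m$ by $c_*q_m$, and they evaluate $c_*\le1.93$.

The method of Gablenz and Sabatti \cite{GS} reports disjoint groups taken from different layers. It fixes weights $w_m\ge0$ with $\sum_mw_m\le1$. A list of $R$ discoveries may include a group of layer $m$ only if its statistic reaches that layer's threshold $t_m$ and
\begin{equation}\label{eq:kelp}
1+\#\{G\in\cP_m:W_G\le -t_m\}\le q\,w_mR.
\end{equation}

\section{Methodology}\label{sec:method}

Section~\ref{sec:systems} defines joint knockoff systems. Sections~\ref{sec:select} and~\ref{sec:nested} use them for testing, and Section~\ref{sec:construct} constructs them. Section~\ref{sec:sharp} shows what can go wrong without them.

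\subsection{Joint knockoff systems}\label{sec:systems}

Let $\cG$ be any family of groups. Its members may be nested or may overlap.

\begin{definition}\label{def:system}
A joint knockoff system for $\cG$ consists of a random element $U$, called the mask, random signs $\epsilon\in\{\pm1\}^{\cG}$, and a fixed map $\phi$, such that:
\begin{enumerate}
\item[(i)] $(U,\epsilon)\indep\bY\mid\bX$;
\item[(ii)] $\epsilon$ is uniformly distributed and independent of $U$;
\item[(iii)] $\bX=\phi(U,\epsilon)$, and the $j$-th column of $\phi(U,\epsilon)$ depends on $\epsilon$ only through $(\epsilon_g:g\ni j)$.
\end{enumerate}
\end{definition}

Ordinary group knockoffs give an example when $\cG$ is a partition. The mask lists each pair $\bX_g,\tilde\bX_g$ in random order, and $\epsilon_g$ records which member is real. In general, a variable depends on the signs of many groups.

For any group $G$, not necessarily in $\cG$, let $F_G$ be the operation that negates $\epsilon_g$ for every $g\subseteq G$. For a family $\cP$ of disjoint groups, define
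\begin{equation}\label{eq:knock}
\tilde\bX^{\cP}=\phi\Big(U,\Big(\prod_{G\in\cP}F_G\Big)\epsilon\Big).
\end{equation}

\begin{lemma}\label{lem:signs}
Every joint knockoff system has the following properties.
\begin{enumerate}
\item[(a)] For $G\in\cP$, replacing $\epsilon$ by $F_G\epsilon$ exchanges $\bX_G$ with $\tilde\bX^{\cP}_G$ and changes no other column. Hence $\tilde\bX^{\cP}$ contains group knockoffs for $\cP$.
\item[(b)] If $G$ is null, negating any fixed collection of signs $\epsilon_g$ with $g\subseteq G$ preserves the law of $(U,\epsilon,\bY)$.
\item[(c)] Given $U$, $\bY$ and the signs of the non-null members of $\cG$, the signs of the null members are independent and uniform.
\end{enumerate}
\end{lemma}

A single mask therefore supports knockoffs for every family of disjoint groups.

\subsection{Selecting the groups from masked data}\label{sec:select}

\begin{definition}\label{def:admissible}
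A rule $\hat\cP(U,\epsilon,\bY)$ that returns a family of disjoint groups is admissible if $\hat\cP(U,F_G\epsilon,\bY)=\hat\cP(U,\epsilon,\bY)$ for every $G\in\hat\cP(U,\epsilon,\bY)$.
\end{definition}

Any function of $(U,\bY)$ is admissible. For instance, the analyst may fit a Bayesian model to $(U,\bY)$ and choose the groups that maximize a posterior expected utility. The model need not be correct.

The rule may also be interactive. The analyst may \emph{inspect} a group $H$, which means viewing the products $\epsilon_g\epsilon_h$ for all $g,h\subseteq H$, and then decide whether to enlarge it. This is admissible provided that each inspected group is contained in or disjoint from each final group, because flipping a final group then changes nothing that was viewed.

Once $\hat\cP=\cP$ has been selected, we compute statistics $(W_G)_{G\in\cP}$ from $(U,\epsilon,\bY)$ such that
\begin{equation}\label{eq:anti}
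\text{for each }G\in\cP,\text{ replacing }\epsilon\text{ by }F_G\epsilon\text{ negates }W_G\text{ and fixes the other statistics.}
\end{equation}
By Lemma~\ref{lem:signs}(a), every standard group knockoff statistic computed from $(\bX,\tilde\bX^{\cP},\bY)$ has this property.

\begin{theorem}\label{thm:select}
Consider a joint knockoff system, an admissible rule $\hat\cP$, and statistics satisfying \eqref{eq:anti}. The knockoff filter at level $q$ has FDR at most $q$, both conditionally on $\hat\cP$ and unconditionally.
\end{theorem}

The proof is in Appendix~\ref{app:testing}. Neither the threshold nor the bound involves the number of resolutions or of candidate groups.

\subsection{Nested discoveries and their finest members}\label{sec:nested}

In this subsection, $\cG$ consists of the groups of a hierarchy. The \emph{top-down filter} processes the layers in the order $M,M-1,\ldots,1$. All groups of layer $M$ are candidates. In each later layer, the candidates are the groups contained in a discovery of the layer above. At layer $m$ we apply the knockoff filter at level $q_m$ to the candidates, with statistics
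\begin{equation}\label{eq:own-sign}
W_g=\epsilon_g\,a_g,
\end{equation}
where $a_g$ is any function of $U$, $\bY$ and the signs of the coarser layers. The sign of $a_g$ is a guess for $\epsilon_g$, and $|a_g|$ expresses the confidence in that guess.

\begin{theorem}\label{thm:nested}
With a joint knockoff system, the top-down filter has FDR at most $q_m$ at layer $m$, for every $m$.
\end{theorem}

In Theorem~\ref{thm:select}, choosing too small a group may lose a signal altogether. The following procedure keeps the coarser discovery when an attempted refinement fails.

\begin{enumerate}
\item Select disjoint members of $\cG$ using $(U,\bY)$. Apply the knockoff filter at level $q$ with statistics \eqref{eq:own-sign}, where now $a_g$ depends only on $(U,\bY)$. Let $R$ be the number of discoveries.
\item Using everything seen so far, choose a new member of $\cG$ strictly inside a discovery, guess its sign, and then view that sign. Do this as often as desired, but only while the number of wrong guesses is smaller than $\lfloor q'R\rfloor$.
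\item Among the discoveries of Step~1 and the correctly guessed groups, report those that are minimal under inclusion.
\end{enumerate}

\begin{theorem}\label{thm:refine}
The reported groups are disjoint, every discovery of Step~1 contains one of them, and their FDR is at most $q+q'$.
\end{theorem}

\subsection{Constructing joint knockoff systems}\label{sec:construct}

A mask that reveals $\bX$ gives a valid system with no power, so the quality of the knockoffs \eqref{eq:knock} matters. The results of this subsection are proved in Appendix~\ref{app:construct}.

\paragraph{Arbitrary distributions.}
Fix a hierarchy and put $U^0=\bX$. For $m=1,\ldots,M$, let $U^{m-1}_G$ collect the components of $U^{m-1}$ that belong to $G\in\cP_m$. Looking only at $U^{m-1}$, generate group knockoffs $\tilde U^{m-1}$ for this grouping. Then draw fresh uniform signs and set
\[
U^m_G=\begin{cases}(U^{m-1}_G,\tilde U^{m-1}_G)&\text{if }\epsilon_G=+1,\\(\tilde U^{m-1}_G,U^{m-1}_G)&\text{if }\epsilon_G=-1.\end{cases}
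\]
In words, each layer uses knockoffs of the previous layer's mask. Any knockoff sampler will do, such as the sequential one of \cite{CFJL} applied to blocks.

\begin{proposition}\label{prop:general}
The mask $U^M$ and the signs $(\epsilon_G)$ form a joint knockoff system. Its knockoffs for $\cP_1$ are exactly those generated in the first step.
\end{proposition}

The size of this mask doubles with each layer. The next two constructions avoid that growth.

\paragraph{Gaussian covariates.}
Let $X\sim N(\mu,\Sigma)$. Gaussian group knockoffs are specified by a block-diagonal matrix $0\preceq S\preceq2\Sigma$, through $\Cov(X,\tilde X)=\Sigma-S$. For each $g\in\cG$, choose $C_g\succeq0$ supported on $g\times g$, with $\sum_gC_g\preceq\Sigma$. Represent each observation as a sum of independent terms,
\begin{equation}\label{eq:gauss}
X=Z+\sum_{g\in\cG}D_g,\qquad Z\sim N\Big(\mu,\Sigma-\sum_gC_g\Big),\qquad D_g\sim N(0,C_g).
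\end{equation}
Sample these terms from their conditional law given the observed $X$, and stack them into matrices $\mathbf Z$ and $\mathbf D_g$. Draw uniform signs and let $U=(\mathbf Z,(\epsilon_g\mathbf D_g)_{g\in\cG})$.

\begin{proposition}\label{prop:gauss}
This is a joint knockoff system, and $\tilde\bX^{\cP}$ contains Gaussian group knockoffs with
\[
S=2\sum_{G\in\cP}\sum_{g\subseteq G}C_g.
\]
In particular, suppose that $S_1\preceq\cdots\preceq S_M$ specify Gaussian group knockoffs for the layers of a hierarchy. Then one system reproduces all of them. If $\cP$ mixes groups from different layers, each group of layer $m$ receives its block of $S_m$.
\end{proposition}

If $S_M\preceq\Sigma$, then $\Cov(Z)\succeq\Sigma/2$. The mask then explains at least as much of the variance of $\bX$ as revealing half of its rows would, and the knockoffs are unchanged. Appendix~\ref{app:common} treats Gaussian knockoffs that are not ordered in this way.

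\paragraph{Graphical models.}
Suppose that $X$ has the global Markov property with respect to a graph on $[p]$, and fix an ordering of the vertices. Let $A_j$ be the connected component of $j$ in the subgraph induced by $j$ and all later vertices. Its outer boundary $\partial A_j$ consists of earlier vertices. By the Markov property, the law of $X_j$ given all earlier variables depends only on $X_{\partial A_j}$. We can therefore write
\begin{equation}\label{eq:seeds}
X_j=\psi_j(X_{\partial A_j},\xi_j),
\end{equation}
where $\psi_j$ is a conditional quantile function and the \emph{seeds} $\xi_j$ are independent and uniform on $[0,1]$.

For each observation, draw an ordering independently of the data, sample the seeds given $X$, and draw independent uniform twins $\xi_j'$. Let $\cG$ consist of the connected sets of vertices, and draw one sign for each, shared by all observations. At most $np$ of these signs are used. The mask contains the orderings and the pairs $(\xi_j,\xi'_j)$, each pair being reversed when $\epsilon_{A_j}=-1$.

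\begin{proposition}\label{prop:graph}
This is a joint knockoff system. For an observation with a given ordering, let $B_G=\{j:A_j\subseteq G\}$. Applying $F_G$ replaces $X_{B_G}$ by a conditionally independent copy given $X_{-B_G}$, and it changes no other variable.
\end{proposition}

To compare constructions, we measure how far a knockoff moves a square-integrable function $f$ of one observation:
\[
\Delta_G(f)=\E\big[(f(X)-f(\tilde X_G,X_{-G}))^2\big],\qquad v_G(f)=\E\big[\Var(f(X)\mid X_{-G})\big].
\]
All group knockoffs satisfy $\Delta_G(f)\le4v_G(f)$. Indeed, given $X_{-G}$, the two values of $f$ have the same law. Splitting off a fraction $\gamma$ of the sample multiplies the average of $\Delta_G(f)$ over observations by $1-\gamma$, even when these observations are recycled as in \cite{BC19}.

Now let $X$ be a Markov chain, and consider a hierarchy of intervals. For a single partition, \emph{blocked knockoffs} are obtained as follows. Each edge between two groups picks one of its endpoints by a fair coin. The picked variables are held fixed and the others are resampled from their conditional law. For the joint system, let every edge pick an endpoint in this way. The \emph{height} of an edge is the largest $m$ for which it joins two groups of $\cP_m$, and the height of a variable is the largest height of an edge that picked it. An empty maximum is zero. Order the variables by decreasing height, breaking ties arbitrarily.

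\begin{proposition}\label{prop:chain}
Let $X$ be a Markov chain and let $f$ be square-integrable.
\begin{enumerate}
\item[(a)] Under the ordering by height, every group $G$ of every layer satisfies
\[
\Delta_G(f)\ge\Delta_G^{\mathrm{blocked}}(f)\ge\tfrac12v_G(f).
\]
\item[(b)] Under a uniformly random ordering, $\Delta_G(f)\ge\frac23v_H(f)$ whenever $H$ is an interval and $G$ contains all vertices at distance less than $|H|$ from $H$.
\end{enumerate}
\end{proposition}

Part (a) shows that serving all resolutions costs nothing relative to blocked knockoffs for one of them. Part (b) needs no hierarchy, so the endpoints of the intervals can also be chosen from the data. For a hidden Markov model, one first samples the hidden states given $X$, as in \cite{SKBCS}, and applies the construction to the chain of state--emission pairs. The bounds then refer to that chain.

\subsection{The sharp constant for separately generated knockoffs}\label{sec:sharp}

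Theorem~\ref{thm:nested} fails without a joint system. Recall $\rho$ and $c_*$ from \eqref{eq:rho}.

\begin{theorem}\label{thm:sharp}
Let $1/q$ be an integer. Consider two layers with $q_1=q_2=q$, whose knockoffs are conditionally independent given $\bX$, and whose statistics satisfy the usual exchange property within each layer. For both the multilayer knockoff filter \eqref{eq:mkf} and the top-down filter, the supremum of the FDR at the finer layer, over all such problems, is at least
\[
\E\left[\frac{q\rho}{1+q\rho}\right].
\]
This equals $(c_*-o(1))q$ as $q\to0$, and it exceeds $0.12$ when $q=0.1$.
\end{theorem}

Thus the constant $c_*$ in the bound of \cite{KS} is the best possible. The proof is in Appendix~\ref{app:sharp}.

\section{An analytical demonstration}\label{sec:example}

Consider a hierarchy whose first layer consists of singletons, and let $\cG$ be the set of its groups. Suppose that
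\[
X_j=\sum_{g\ni j}\sigma_g\xi_g,\qquad Y=\sum_{k=1}^K\beta_kX_{j_k}+\eta,
\]
where the factors $\xi_g$ and the noise $\eta$ are independent standard normal variables, $\sigma_g>0$, and $\beta_k\ne0$. The variables $j_1,\ldots,j_K$ lie in distinct groups of the coarsest layer. A group is null exactly when it contains none of them.

Sample the factors given $\bX$, and give each column $\boldsymbol\xi_g\in\mathbb R^n$ an independent standard normal twin $\boldsymbol\xi'_g$. Listing each pair in random order gives a joint knockoff system. Define
\[
T_g=\frac{|\boldsymbol\xi_g^\top\bY|}{\|\bY\|},\qquad T'_g=\frac{|\boldsymbol\xi_g'^{\top}\bY|}{\|\bY\|},\qquad t=\sqrt{2\log(4|\cG|/\delta)},
\]
for some $\delta\in(0,1)$. Select the minimal groups with $\max(T_g,T'_g)\ge t$, which depends only on $(U,\bY)$, and use $W_g=T_g-T'_g$.

\begin{proposition}\label{prop:power}
Suppose that $K\ge1/q$, and that each $j_k$ belongs to a group $g_k\in\cG$ with
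\begin{equation}\label{eq:snr}
\sqrt n\,\sigma_{g_k}|\beta_k|\ge4t\sqrt{\Var(Y)}.
\end{equation}
\begin{enumerate}
\item[(a)] With probability at least $1-\delta-e^{-n/4}$, the knockoff filter reports exactly $K$ groups, the $k$-th of which contains $j_k$ and is contained in $g_k$.
\item[(b)] Suppose also that $K\le M/(2q)$. Consider any method that reports disjoint groups, obeys \eqref{eq:kelp}, and has FDR at most $q$. There is a layer, determined by its weights, at which it reports nothing with probability at least $1-2q$, whatever $n$ and $\beta$ may be.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:power}. The finest group satisfying \eqref{eq:snr} depends on the unknown $\beta_k$, and part (a) reaches that resolution separately for each signal. Part (b) shows that no fixed division of the error budget keeps every resolution available.

\section{Discussion}\label{sec:discussion}

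Generating the knockoffs for different resolutions jointly allows the groups to be learned and tested on the same observations, at the nominal level. It also removes a correction factor that is unavoidable when they are generated separately.

The results have three limits. First, they do not show that arbitrary single-resolution samplers can be coupled without loss. We have proved this for increasing Gaussian knockoffs and, in terms of $\Delta_G$, for blocked knockoffs of a Markov chain. The general construction preserves only the finest layer. Second, Theorem~\ref{thm:nested} places every fine discovery inside a coarse one, but it does not force every coarse discovery to contain a fine one, as \eqref{eq:mkf} does. We have not proved that \eqref{eq:mkf} itself is exact under a joint system. Third, our comparisons are analytical, and the size of the gain on genetic data remains to be measured.

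\begin{thebibliography}{99}
\bibitem{BC15} R.~F. Barber and E.~J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43 (2015).
\bibitem{CFJL} E.~Cand\`es, Y.~Fan, L.~Janson, and J.~Lv. Panning for gold: ``model-X'' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80 (2018).
\bibitem{DB} R.~Dai and R.~F. Barber. The knockoff filter for FDR control in group-sparse and multitask regression. \emph{Proc. ICML} (2016).
\bibitem{SKBCS} M.~Sesia, E.~Katsevich, S.~Bates, E.~Cand\`es, and C.~Sabatti. Multi-resolution localization of causal variants across the genome. \emph{Nat. Commun.} 11 (2020).
\bibitem{KS} E.~Katsevich and C.~Sabatti. Multilayer knockoff filter: controlled variable selection at multiple resolutions. \emph{Ann. Appl. Stat.} 13 (2019).
\bibitem{GS} P.~Gablenz and C.~Sabatti. Catch me if you can: signal localization with knockoff e-values. \emph{J. R. Stat. Soc. B} 87 (2025).
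\bibitem{RB} Z.~Ren and R.~F. Barber. Derandomised knockoffs: leveraging e-values for false discovery rate control. \emph{J. R. Stat. Soc. B} 86 (2024).
\bibitem{Yek} D.~Yekutieli. Hierarchical false discovery rate-controlling methodology. \emph{J. Amer. Statist. Assoc.} 103 (2008).
\bibitem{SJ} A.~Spector and L.~Janson. Controlled discovery and localization of signals via Bayesian linear programming. \emph{J. Amer. Statist. Assoc.} 120 (2025).
\bibitem{LF} L.~Lei and W.~Fithian. AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80 (2018).
\bibitem{RC} Z.~Ren and E.~Cand\`es. Knockoffs with side information. \emph{Ann. Appl. Stat.} 17 (2023).
\bibitem{SS} M.~Sesia and T.~Sun. Searching for subgroup-specific associations while controlling the false discovery rate. arXiv:2205.08653 (2022).
\bibitem{LDWR} J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas. Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.} 120 (2025).
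\bibitem{HJ} D.~Huang and L.~Janson. Relaxing the assumptions of knockoffs by conditioning. \emph{Ann. Statist.} 48 (2020).
\bibitem{Ros} M.~Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23 (1952).
\bibitem{Geo} A.~George. Nested dissection of a regular finite element mesh. \emph{SIAM J. Numer. Anal.} 10 (1973).
\bibitem{JS} L.~Janson and W.~Su. Familywise error rate control via knockoffs. \emph{Electron. J. Stat.} 10 (2016).
\bibitem{BC19} R.~F. Barber and E.~J. Cand\`es. A knockoff filter for high-dimensional selective inference. \emph{Ann. Statist.} 47 (2019).
\end{thebibliography}

\appendix
\renewcommand{\thesection}{A\arabic{section}}

\section{Gaussian knockoffs for arbitrary partitions}\label{app:common}

Suppose that a Gaussian knockoff matrix $S(\cP)$ has been prescribed for each partition in an arbitrary collection. A weaker mask still permits selection among these partitions, although it gives no joint signs.

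\begin{proposition}\label{prop:common}
Let $S(\cP)/2\preceq C\preceq\Sigma$ for every $\cP$. Write $X=Z+E$, with independent $Z\sim N(\mu,\Sigma-C)$ and $E\sim N(0,C)$, and sample $\mathbf Z$ given $\bX$. There are knockoffs with the prescribed laws such that the knockoff filter controls the FDR for any partition chosen from $(\mathbf Z,\bY)$. Conversely, if the prescribed knockoffs remain exchangeable conditionally on a random element $U$, then $\E[\Cov(X\mid U)]\succeq S(\cP)/2$ for every $\cP$.
\end{proposition}

\begin{proof}
For each $\cP$, split $E=E'+D$ into independent centered Gaussian terms with $\Cov(D)=S(\cP)/2$, and put $\tilde X=X-2D$. The blocks $D_G$ are independent and symmetric. With fresh uniform signs, $(\mathbf Z,\mathbf E',(\epsilon_G\mathbf D_G)_{G\in\cP})$ is therefore the mask of a system for $\cP$. The event that $\cP$ is selected depends only on this mask and $\bY$. Conditioning on it, we may apply Lemma~\ref{lem:signs}(c) and the knockoff theorem.

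For the converse, let $A=(X+\tilde X)/2$ and $D=(X-\tilde X)/2$. Given $U$, the pairs $(A,D)$ and $(A,-D)$ have the same law. Hence $\Cov(X\mid U)=\Cov(A\mid U)+\E[DD^\top\mid U]$. Take expectations and use $\E[DD^\top]=S(\cP)/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:select}--\ref{thm:refine}}\label{app:testing}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Fix a family $\cP$ that is selected with positive probability, and a null group $G\in\cP$. By admissibility, $F_G$ maps the event $\{\hat\cP=\cP\}$ into itself. Since $F_G$ is an involution, this event is invariant. By Lemma~\ref{lem:signs}(b), $F_G$ preserves the law of $(U,\epsilon,\bY)$, so it also preserves the conditional law given the event. By \eqref{eq:anti}, the conditional law of $W$ is invariant under negating $W_G$. The knockoff theorem now gives the conditional bound, and averaging over $\cP$ gives the unconditional one.
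\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Fix $m$. Condition on $U$, $\bY$, and all signs except those of the null groups in $\cP_m$. This determines the candidates at layer $m$, their coefficients $a_g$, and the statistics of the non-null candidates. By Lemma~\ref{lem:signs}(c), the remaining signs are independent and uniform. The knockoff theorem applies conditionally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Two groups of a hierarchy are nested or disjoint, so the minimal ones are disjoint. Each of the $R$ initial discoveries contains a minimal group, so at least $R$ groups are reported. Let $V_1$ count the null discoveries of Step~1, and let $V_2$ count the null groups guessed correctly in Step~2. The final false discovery proportion is at most $(V_1+V_2)/\max(R,1)$. Theorem~\ref{thm:select} gives $\E[V_1/\max(R,1)]\le q$.

Condition on $U$, $\bY$, all non-null signs, and the signs of the groups selected in Step~1. This determines $R$. The selection depends only on $(U,\bY)$, so the other null signs remain independent and uniform. Each guess about a new null group is thus correct with probability $1/2$ given the past. The number of correct null guesses minus the number of wrong null guesses is a martingale with at most $|\cG|$ steps. Hence the conditional expectation of $V_2$ equals that of the number of wrong null guesses, which is at most $\lfloor q'R\rfloor$. It follows that $\E[V_2/\max(R,1)]\le q'$.
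\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
(a) By Definition~\ref{def:system}(iii), $F_G$ affects only columns in $G$, and the operations $F_{G'}$ for the other groups $G'\in\cP$ do not affect these columns. Since the operations are commuting involutions, applying $F_G$ exchanges $\bX_G$ with $\tilde\bX^{\cP}_G$ and does nothing else. It preserves the law of $(U,\epsilon)$ by (ii), and $\tilde\bX^{\cP}\indep\bY\mid\bX$ by (i).

(b) Let $F$ negate the given collection of signs, and let $a$ and $b$ be bounded measurable functions. The observations are independent and $G$ is null, so $\bY\indep\bX_G\mid\bX_{-G}$. Together with (i), this gives $\E[b(\bY)\mid U,\epsilon]=k(\phi_{-G}(U,\epsilon))$ for some function $k$. By (iii), $\phi_{-G}(U,F\epsilon)=\phi_{-G}(U,\epsilon)$. Using (ii) for the second equality,
\begin{align*}
\E[a(U,F\epsilon)\,b(\bY)]&=\E\big[a(U,F\epsilon)\,k(\phi_{-G}(U,F\epsilon))\big]\\
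&=\E\big[a(U,\epsilon)\,k(\phi_{-G}(U,\epsilon))\big]=\E[a(U,\epsilon)\,b(\bY)].
\end{align*}

(c) By (b) with $G=g$, the conditional law is invariant under negating any single null sign $\epsilon_g$. Only the uniform law has this property.
\end{proof}

\section{Proofs for the constructions}\label{app:construct}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
The construction does not look at $\bY$, which gives (i). For (ii), suppose that $U^{m-1}$ is independent of the signs of the first $m-1$ layers. Step $m$ uses only $U^{m-1}$ and fresh randomness, so the pair formed by $U^m$ and the new signs is independent of the old signs. By exchangeability, the law of $U^m$ is the same for every value of the new signs. Thus (ii) follows by induction.

For (iii), $U^{m-1}_G$ is recovered from $U^m_G$ and $\epsilon_G$. Descending through the layers recovers column $j$ using only the signs of groups containing $j$. Finally, negating the signs of the first layer leaves the recovered $U^1$ unchanged and selects the other member of each of its pairs.
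\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The terms of \eqref{eq:gauss} are sampled without $\bY$, and their joint law is the stated product law. Each $\mathbf D_g$ is symmetric, so $U$ is independent of $\epsilon$. Moreover, $\bX=\mathbf Z+\sum_g\epsilon_g(\epsilon_g\mathbf D_g)$, and $\mathbf D_g$ vanishes outside the columns in $g$. This verifies Definition~\ref{def:system}.

By \eqref{eq:knock}, $\tilde X=X-2\sum_{G\in\cP}\sum_{g\subseteq G}D_g$. Since $\Cov(X,D_g)=C_g$, the formula for $S$ follows. For a hierarchy, put $S_0=0$. The matrix $S_m-S_{m-1}$ is positive semidefinite and block-diagonal with respect to $\cP_m$. For $g\in\cP_m$, let $C_g$ be half of its $g\times g$ block. Then $\sum_gC_g=S_M/2\preceq\Sigma$, and for $G\in\cP_m$ the sum $2\sum_{g\subseteq G}C_g$ telescopes to the $G\times G$ block of $S_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
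Property (i) holds by construction. Given the orderings, the seeds and their twins are independent and uniform, which gives (ii).

If $i\in\partial A_k$, then $A_k$ is a connected set of vertices later than $i$ and adjacent to $i$, so $A_k\subseteq A_i$. Induction along the ordering in \eqref{eq:seeds} shows that $X_k$ is a function of those seeds $\xi_j$ for which $A_k\subseteq A_j$. All these sets $A_j$ contain $k$, which gives (iii).

Write $B=B_G$. If $k\notin B$, then no $A_j\supseteq A_k$ is contained in $G$. Thus $X_{-B}$ is a function of $\xi_{-B}$. By \eqref{eq:seeds}, $X_B=\Psi(X_{-B},\xi_B)$ for some map $\Psi$. Applying $F_G$ replaces $\xi_B$ by $\xi'_B$. These two vectors are independent and identically distributed given $X_{-B}$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Put $v_\emptyset=0$. Proposition~\ref{prop:graph} gives $\Delta_G(f)=2\E[v_{B_G}(f)]$, the expectation being over the ordering. By the law of total variance, $v_B(f)$ increases with the set $B$.

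(a) Let $G\in\cP_m$. Obtain $G^\circ$ from $G$ by removing the vertices picked by its boundary edges. Blocked knockoffs resample exactly $G^\circ$ within $G$, so the Markov property gives $\Delta^{\mathrm{blocked}}_G(f)=2\E[v_{G^\circ}(f)]$. The edges inside $G$ have height less than $m$, and its boundary edges have height at least $m$. Hence the vertices of the interval $G^\circ$ have height less than $m$, whereas its neighbors have height at least $m$. It follows that $A_j\subseteq G^\circ$ for $j\in G^\circ$, so $G^\circ\subseteq B_G$. There are at most two boundary edges, so $G^\circ=G$ with probability at least $1/4$.

(b) Let $h=|H|$, and consider the $h$ vertices immediately to the left of $H$ and the $h$ immediately to its right. Suppose that each of these two blocks contains a vertex earlier than all of $H$. For $j\in H$, the set $A_j$ then lies strictly between these two vertices, so $H\subseteq B_G$. The earliest of the $3h$ vertices lies outside $H$ with probability $2/3$. Given that it lies in one block, the earliest vertex among $H$ and the other block lies outside $H$ with probability $1/2$. The event therefore has probability $1/3$. If a block would extend beyond an end of the chain, then $G$ reaches that end and no condition is needed on that side. In every case, $H\subseteq B_G$ with probability at least $1/3$.
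\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Fix an integer $K\ge1$, let $L=(K+1)/q$, and take $n=1$. The variables are independent uniform signs, indexed by $0,1,\ldots,K$ and by further labels $a_i,b_i$ for $i\in[L]$. The fine layer consists of singletons. The coarse layer consists of $G_0=\{0,1,\ldots,K\}$ and the pairs $G_i=\{a_i,b_i\}$. Put $a_0=0$ and
\[
Y=\sum_{i=0}^L2^iX_{a_i}.
\]
The response determines each $X_{a_i}$; denote the decoded value by $y_i$. The variables $1,\ldots,K$ are null. In both layers use $\tilde X=-X$. These are valid group knockoffs, and they are trivially independent given $X$.

At the fine layer, use
\[
W_j=(K+1-j)X_j\quad(1\le j\le K),\qquad W_{a_i}=(K+1)y_iX_{a_i},\qquad W_{b_i}=0.
\]
For the coarse layer, let $s_j=y_0X_0X_j$ for $1\le j\le K$. With $Y$ held fixed, these products are unchanged when any coarse group is exchanged with its knockoff. Let $V_k^+$ and $V_k^-$ count the positive and negative terms among $s_1,\ldots,s_k$. Let $k^*$ be the first maximizer of $V_k^+/(1+V_k^-)$ over $0\le k\le K$, and call the maximum $\rho_K$. Put $N=(1+V_{k^*}^-)/q$, an integer no larger than $L$, and use
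\[
W_{G_i}=y_iX_{a_i}\mathbf 1\{i<N\},\qquad 0\le i\le L.
\]
In each layer, exchanging a group negates its statistic and fixes the others, as required.

On the observed data, $y_iX_{a_i}=1$ and $s_j=X_j$. The coarse layer has $N\ge1/q$ positive statistics and no negative ones. Consider the thresholds $t_2=1$ and $t_1=K+1-k^*$. They select $N$ coarse groups, $N$ non-null variables, and $V^+_{k^*}$ null variables. Exactly $V^-_{k^*}$ fine statistics are at most $-t_1$, and $1+V^-_{k^*}=qN$. These thresholds are therefore feasible for both filters, and each filter uses thresholds that are no larger. No positive thresholds select more than $N$ non-null variables. Hence the false discovery proportion at the fine layer is at least
\[
\frac{V^+_{k^*}}{N+V^+_{k^*}}=\frac{q\rho_K}{1+q\rho_K}.
\]
Taking expectations and letting $K\to\infty$ proves the bound, by monotone convergence. Monotone convergence also gives $\E[\rho/(1+q\rho)]\to c_*$ as $q\to0$.

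For the numerical claim, the law of large numbers gives $\rho\ge1$ almost surely. Also $\rho\ge T$, where $T$ is the length of the initial run of heads, and $\mathbb P[T=t]=2^{-t-1}$. At $q=0.1$ the bound is therefore at least
\[
\frac34\cdot\frac1{11}+\sum_{t=2}^{6}2^{-t-1}\frac{t}{10+t}>0.12.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:power}}\label{app:power}

\begin{proof}
(a) Since $Y$ depends on the factors only through $X$, the imputed factors have the same joint law with $\bY$ as the original ones. Let $r_g$ be the correlation of $\xi_g$ with $Y$. It equals $\sigma_g\beta_k/\sqrt{\Var(Y)}$ if $j_k\in g$, and zero if $g$ is null. Gaussian conditioning gives
\[
T_g=\left|r_g\frac{\|\bY\|}{\sqrt{\Var(Y)}}+\sqrt{1-r_g^2}\,N_g\right|,\qquad T'_g=|N'_g|,
\]
where each $N_g$ and $N'_g$ is standard normal. By a union bound, all $2|\cG|$ of these variables are smaller than $t$ in absolute value with probability at least $1-4|\cG|e^{-t^2/2}=1-\delta$. By the Chernoff bound for a chi-squared variable, $\|\bY\|^2\ge n\Var(Y)/4$ except with probability at most $(e^{3/4}/4)^{n/2}\le e^{-n/4}$.

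Suppose that both events occur. Then $T'_g<t$ for all $g$, $T_g<t$ for all null $g$, and $T_{g_k}>t$ by \eqref{eq:snr}. The groups containing $j_k$ form a chain, and the chains for different $k$ lie in disjoint coarsest groups. Exactly one group is selected from each chain, and it is contained in $g_k$. Every selected group has $W_g>0$. Since $K\ge1/q$, condition \eqref{eq:filter} holds at the smallest of these statistics, and all $K$ groups are reported.

(b) Choose $m$ with $w_m\le1/M$. By \eqref{eq:kelp}, a list that contains a group of layer $m$ has at least $M/q\ge2K$ members. At most $K$ disjoint groups are non-null, so the false discovery proportion of such a list is at least $1/2$. As the FDR is at most $q$, this happens with probability at most $2q$.
\end{proof}

\end{document}
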